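\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Osp}{\mathcal{OS}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sma}{\wedge}
\newcommand{\barsmash}{\,\overline\wedge\,}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Ind}{Ind}
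\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\title{A convenient model category of parametrized spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich has equipped parametrized orthogonal spectra with a model structure, and with separate notions of ``cofibrant'' and ``fibrant'' that are respected by smash products and base change. We construct a point-set category of parametrized spectra in which one model structure does both jobs. Its cofibrant-fibrant objects are preserved by external smash products, by all pullbacks, and by pushforwards along Serre fibrations. We also prove that a change of category is necessary: no model structures on parametrized orthogonal spectra have these properties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\parskip 1ex

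\section{Introduction}

Transfers, Thom spectra, twisted cohomology theories and fixed-point invariants can all be expressed using three operations on parametrized spectra: the external smash product $\barsmash$, the pullback $f^*$, and the pushforward $f_!$ \cite{MS,PS}. Two of these ask for cofibrant inputs, and the third asks for fibrant ones. In a typical model category, even the composition product $X\odot Y=r_!\Delta^*(X\barsmash Y)$ therefore has to be interrupted twice to replace an object. This makes it hard to carry point-set formulas over to the homotopy category.

May and Sigurdsson \cite{MS} handled the problem by working with both a model structure and an auxiliary class of ``excellent prespectra.'' Malkiewich \cite{Mal} improved both halves of their theory. He proved that the category $\Osp(B)$ of orthogonal spectra over $B$ carries the $q$-model structure \cite[Thm 1.0.1]{Mal}. He then showed that the freely $f$-cofibrant, level $h$-fibrant spectra are preserved by $\barsmash$, by $f^*$, and by $f_!$ along Hurewicz fibrations, and that they can be reached by a monoidal replacement functor $P$ \cite[Thm 1.0.2]{Mal}. We call these spectra \textbf{convenient}.

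As Malkiewich points out, his two notions do not come from a model structure. An equivalence between convenient spectra need not have a homotopy inverse. A morphism between them in the homotopy category need not be represented by a map. They also do not suffice to derive $f_*$ or function spectra.

In this paper we replace the two theories by one. Below, the words cofibrant and fibrant have their model-categorical meaning, and \textbf{bifibrant} means both.

\begin{thm}\label{thm:main}
There is a symmetric monoidal bifibration $\M\to\Top$, satisfying Beck--Chevalley for all pullback squares, whose fibers $\M(B)$ are locally presentable, proper, stable, simplicial model categories with the following properties.
\begin{enumerate}
\item Let $p_0,p_1\colon B^I\to B$ be the evaluation maps. The functor $P=(p_1)_!(p_0)^*$ is strong symmetric monoidal. If $X$ is cofibrant, then $X\to PX$ is a weak equivalence and $PX$ is bifibrant.
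\item The external smash product $\barsmash$ is a left Quillen bifunctor, and it preserves bifibrant objects.
\item For every map $f$, the pullback $f^*$ is right Quillen, and it also preserves cofibrations.
\item For every map $f$, the pushforward $f_!$ is left Quillen. If $f$ is a Serre fibration, it preserves bifibrant objects.
\item For every map $f$, the pullback has a right adjoint $f_*$, and $f^*P$ is left Quillen. If $f$ is a Serre fibration, $f^*$ itself is left Quillen.
\item Each $\M(B)$ is Quillen equivalent, by a zig-zag, to $\Osp(B)$ with the $q$-model structure. There is a lax symmetric monoidal functor $H\colon\Osp\to\M$ over $\Top$ that induces an equivalence of symmetric monoidal bifibrations $\ho\Osp\simeq\ho\M$.
\end{enumerate}
\end{thm}

Parts (1)--(4) contain all five conclusions of \cite[Thm 1.0.2]{Mal}, with the same formula for $P$ and with Serre fibrations in place of Hurewicz fibrations.\footnote{We read the clause of that theorem about $f_!$ and fibrant spectra in the form in which it is proved in \cite[\S4.3]{Mal}, where the spectra are also assumed to be cofibrant. For a version in $\M$ without cofibrancy, see Remark \ref{rmk:local}.} In addition, Whitehead's theorem now applies. Weak equivalences of bifibrant objects are homotopy equivalences, and every derived morphism between bifibrant objects is a homotopy class of maps. So the bicategory $\mathcal Ex$ can be described using strict operations and homotopy classes of maps (Corollary \ref{cor:Ex}).

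One would prefer to have all of this on $\Osp$ itself. Our second theorem shows that this is impossible, whichever cofibrations one chooses.

\begin{thm}\label{thm:nogo}
Consider any model structure on $\Osp(*)$ whose weak equivalences are the stable equivalences.
\begin{enumerate}
\item There are a cofibrant spectrum $X$ and a compact Hausdorff space $A$ such that $r_!r^*X$ is not cofibrant, where $r\colon A\to *$.
\item Some cofibrant spectrum is not fibrant.
\item If all $q$-cofibrations are cofibrations, and $\sma$ preserves equivalences of cofibrant spectra, then $\sma$ does not preserve bifibrant spectra.
\end{enumerate}
\end{thm}

By (1), no notions of cofibrant and fibrant satisfying the conclusions of \cite[Thm 1.0.2]{Mal} can come from model structures on the categories $\Osp(B)$. Parts (2) and (3) show that restricting to good base spaces does not rescue Theorem \ref{thm:main}. Note for (2) that $P$ is the identity over a point.

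The category $\M(B)$ departs from $\Osp(B)$ in two ways, which correspond to these two kinds of obstruction. First, the base is replaced by the system of finite subcomplexes of $\Sing B$, so that the pullback of a cell is again made of cells. Second, we allow formal inverse limits of spectra. The tower $G=\{F_nS^n\}$ then becomes a cofibrant sphere that corepresents stable homotopy groups, and every object over a point is fibrant.

Several of the ingredients have precedents. The functor $P$ is Malkiewich's. The use of linear isometries to make all spectra fibrant, at the price of a unit that is not cofibrant, is the idea behind the $S$-modules of \cite{EKMM}. Simplicial base spaces appear in \cite{BM,HSS}, and in \cite{BM} pullback along a fibration is left Quillen. In those models, however, smash products do not preserve fibrant objects, even over a point. Our factorizations come from Garner's small object argument \cite{Gar}, used in the spirit of \cite{BR}, and our localization is that of Bousfield and Friedlander \cite{BF,Bou}. The proof of Theorem \ref{thm:nogo}(1) adapts an argument of Goodwillie and Barmak about spaces that invert weak equivalences \cite{Bar}.

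Our cofibrations are generated by a proper class. If one bounds the size of the base spaces, there is a combinatorial version (Proposition \ref{prop:bounded}). We do not treat the equivariant theory of \cite[\S7]{Mal}.

\textbf{Outline.}
Section \ref{sec:cat} constructs $\M$ and the pro-sphere $G$. Section \ref{sec:sect} builds a preliminary model structure in which every object is fibrant and all three operations are left Quillen. Section \ref{sec:stable} localizes it at $P$ and proves parts (1)--(5) of Theorem \ref{thm:main}. Section \ref{sec:comp} proves part (6), and Section \ref{sec:nogo} proves Theorem \ref{thm:nogo}.

\section{Ind-pro spectra}\label{sec:cat}

We first construct $\M$ over the category of simplicial sets. For a topological space $B$ we will set $\M(B)=\M(\Sing B)$. The functor $\Sing$ preserves limits, takes $B^I$ to $(\Sing B)^{\Delta^1}$, and takes Serre fibrations to Kan fibrations. So it is enough to prove parts (1)--(5) of Theorem \ref{thm:main} for Kan complexes and Kan fibrations.

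\subsection{Recollections}

We use the (CG) convention of \cite{Mal}: base spaces are compactly generated weak Hausdorff, and total spaces are compactly generated. A \textbf{symmetric monoidal bifibration (SMBF)} is a bifibration with a symmetric monoidal structure that covers the cartesian product and preserves cartesian and cocartesian arrows \cite{Shu}. We write $\sma$ for $\barsmash$ when one factor lies over a point. We need the following results of \cite[\S\S4, 5, 6.1]{Mal}.
\begin{enumerate}
\item[(O1)] $\Osp\to\Top$ is an SMBF with Beck--Chevalley for all pullback squares. The functors $\barsmash$, $f_!$ and $f^*$ preserve colimits in each variable.
\item[(O2)] The $q$-model structure on $\Osp(B)$ is stable. It has the same cofibrations as the level model structure, and its fibrant objects are the level $q$-fibrant $\Omega$-spectra. Its equivalences are detected by the derived homotopy groups $\pi_{n,b}$, which preserve derived coproducts and equal $\pi_n(X_b)$ when $X$ is level $q$-fibrant. The forgetful functor to sequential spectra is a right Quillen equivalence.
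\item[(O3)] Every spectrum is functorially equivalent to a convenient one. Convenient spectra are closed under $\barsmash$ and $f^*$, and compute these operations in the SMBF $\ho\Osp$. They include $\Sigma^\infty_{+B}Y$ for each Hurewicz fibration $Y\to B$, and all cell spectra over a point.
\end{enumerate}

\subsection{The SMBF $\M$}

For a category $\mathcal C$, let $\Tow\mathcal C$ be the category of towers $X_0\leftarrow X_1\leftarrow\cdots$, regarded as pro-objects. The set of morphisms from $X$ to $Y$ is
\[ \lim_m\colim_n\mathcal C(X_n,Y_m). \]
We identify $\mathcal C$ with the constant towers. Finite colimits in $\mathcal C$ give finite colimits in $\Tow\mathcal C$, and pushouts are computed levelwise after reindexing.

Both $\Tow$ and $\Ind$ are product-preserving $2$-functors, so they preserve adjunctions, monoidal structures and Beck--Chevalley isomorphisms. Since realization preserves finite limits, the categories $\Tow\Osp(|B|)$ form an SMBF over $\sSet$.

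Call a spectrum over a finite complex \textbf{small} if its levels have at most the cardinality of the continuum. The small spectra over a given finite complex form an essentially small category. Smallness is preserved by finite colimits, by $\barsmash$, and by pullback and pushforward along maps of finite complexes.

\begin{df}
For a simplicial set $B$, let $\T(B)\subseteq\Tow\Osp(|B|)$ be the full subcategory of objects isomorphic to $(i_N)_!X$, where $i_N\colon N\subseteq B$ is a finite subcomplex and $X$ is a tower of small spectra over $|N|$. The category of \textbf{ind-pro spectra over $B$} is
\[ \M(B)=\Ind\T(B). \]
\end{df}

\begin{prop}\label{prop:SMBF}
The categories $\M(B)$ are locally finitely presentable. They form an SMBF over $\sSet$ with Beck--Chevalley for all pullback squares. The functors $\barsmash$, $f_!$ and $f^*$ preserve colimits in each variable, and so have right adjoints.
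\end{prop}

\begin{proof}
On towers, $i_N^*(i_N)_!\cong\id$ by Beck--Chevalley, so $(i_N)_!$ is fully faithful. Any two finite subcomplexes lie in a third. Hence $\T(B)$ is closed under finite colimits, and $\M(B)$ is locally finitely presentable.

The operations $f_!$ and $\barsmash$ preserve the subcategories $\T$, and they preserve finite colimits in each variable. So their ind-extensions preserve all colimits and commute coherently with each other. For $f\colon A\to B$, let $f^*$ be the right adjoint of $f_!$. It preserves filtered colimits, because $f_!$ preserves finitely presentable objects.

If $A$ is finite, then levelwise pullback takes $\T(B)$ to $\T(A)$, and $f^*$ is its ind-extension. In this case $f^*$ preserves all colimits. For any $A$ and any $X\in\M(A)$ we have
\begin{equation}\label{eq:support}
X\cong\colim_{N\subseteq A\text{ finite}}(i_N)_!\,i_N^*X.
\end{equation}
Indeed, both sides preserve filtered colimits, and for $X\in\T(A)$ the system is eventually constant. The functors $i_N^*$ therefore jointly detect isomorphisms. It follows that $f^*$ preserves colimits for every $f$.

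Consider the canonical map $f^*X\barsmash g^*Y\to(f\times g)^*(X\barsmash Y)$. If $f$ and $g$ have finite sources, it is an isomorphism on $\T$ by (O1), and hence on $\M$. The general case follows by restricting to products of finite subcomplexes of the sources.

Finally, take the pullback square of $A\to B\leftarrow B'$, where we push forward along $A\to B$. Beck--Chevalley maps compose when squares are pasted. Restricting to finite subcomplexes of $B'$ thus reduces us to the case where $B'$ is finite. By \eqref{eq:support} it suffices to evaluate on objects $(i_N)_!X$ with $N\subseteq A$ finite and $X\in\T(N)$. Pasting again, we may assume that $A$ is finite too. Then $A\times_BB'$ is finite, all four functors are computed levelwise on $\T$, and (O1) applies.
\end{proof}

\subsection{Homotopies and spans}

For a map of simplicial sets $p\colon K\to B$, with $r\colon K\to *$ the projection, put
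\[ \Sph[K]=p_!r^*\Sph\in\M(B). \]
By \eqref{eq:support}, this is the colimit in $\M(B)$ of the spectra $\Sigma^\infty_{+|B|}|N|$, taken over the finite subcomplexes $N\subseteq K$. The functor $\Sph[-]\colon\sSet/B\to\M(B)$ is thus the ind-extension of a functor preserving finite colimits, so it preserves all colimits. Proposition \ref{prop:SMBF} gives coherent natural isomorphisms
\begin{equation}\label{eq:rules}
\Sph[K]\barsmash\Sph[L]\cong\Sph[K\times L],\qquad f_!\Sph[K]\cong\Sph[K],\qquad f^*\Sph[K]\cong\Sph[A\times_BK].
\end{equation}

The formula $T\otimes X=\Sph[T]\sma X$ makes $\M(B)$ tensored over $\sSet$, and hence also enriched and cotensored. All three operations preserve tensors. Every mapping space $\Map(X,Y)$ is a Kan complex, because $|\Lambda^n_k|$ is a retract of $|\Delta^n|$. We write $[X,Y]=\pi_0\Map(X,Y)$.

In fact $\M(B)$ is tensored over finite based CW complexes and all continuous maps between them, and a homotopy is just a map $I_+\sma X\to Y$. So mapping cones, Puppe sequences and the homotopy extension property behave in $\M(B)$ as they do for based spaces, with the same proofs.

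A span $A\xleftarrow{s}E\xrightarrow{t}B$ defines a functor
\[ \Phi_E=t_!s^*\colon\M(A)\to\M(B). \]
The universal properties of cartesian and cocartesian arrows make $\Phi_E$ functorial in $E\in\sSet/(A\times B)$. By Proposition \ref{prop:SMBF} there are isomorphisms, natural in the spans as well as in the objects,
\begin{equation}\label{eq:spans}
\Phi_{E'}\Phi_E\cong\Phi_{E\times_BE'},\qquad
\Phi_EX\barsmash\Phi_{E'}X'\cong\Phi_{E\times E'}(X\barsmash X'),\qquad
\Phi_E\Sph[K]\cong\Sph[K\times_AE].
\end{equation}

\begin{lem}\label{lem:span}
If $E\to E'$ is a weak equivalence between Kan fibrations over $A\times B$, then $\Phi_EX\to\Phi_{E'}X$ is a homotopy equivalence for every $X\in\M(A)$.
\end{lem}

\begin{proof}
The map $E\to E'$ is a simplicial homotopy equivalence over $A\times B$. The second isomorphism in \eqref{eq:spans} gives $\Phi_{\Delta^1\times E}X\cong\Delta^1\otimes\Phi_EX$, so $E\mapsto\Phi_EX$ preserves homotopies.
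\end{proof}

\subsection{The pro-sphere $G$}

Let $V$ be a finite-dimensional inner product space. The free orthogonal spectrum $F_VS^V$ has $W$th space $O(V,W)_+\sma S^W$, where $O(V,W)$ is the space of linear isometric embeddings. So $V\mapsto F_VS^V$ is a continuous contravariant functor of such embeddings, and it takes $\oplus$ to $\sma$. For an inner product space $U$ of countable dimension, let $G_U\in\T(*)$ be the pro-object $\{F_VS^V\}$, indexed by the finite-dimensional subspaces $V\subseteq U$. It is contravariant in $U$, and $G_U\sma G_{U'}\cong G_{U\oplus U'}$.

\begin{df}
The \textbf{pro-sphere} is $G=G_{\R^\infty}=\{F_nS^n\}$. We put $G_k=F_kS^0\sma G$ for $k\geq0$, and $G_k[K]=G_k\sma\Sph[K]$. We write $\epsilon\colon G\to\Sph$ and $\lambda\colon F_1S^1\to\Sph$ for the maps induced by $0\subseteq\R^\infty$ and $0\subseteq\R$.
\end{df}

A choice of isomorphism $\R^\infty\oplus\R^\infty\cong\R^\infty$, and the shift $\R\oplus\R^\infty\cong\R^\infty$, give
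\begin{equation}\label{eq:G}
G_j\sma G_k\cong G_{j+k},\qquad\Sigma G_{k+1}\cong G_k.
\end{equation}
For $X\in\M(*)$ we define $\pi_n(X)=\pi_{n+k}\Map(G_k,X)$, for any $k\geq\max(0,-n)$. These groups commute with filtered colimits, since $\Delta^m\otimes G_k$ is finitely presentable. If $X$ is a small orthogonal spectrum, then
\[ \Map(G_k,X)=\colim_n\Sing\Omega^nX_{k+n}, \]
so they are the usual stable homotopy groups.

\begin{lem}\label{lem:idem}
The maps $\epsilon\sma\id$ and $\id\sma\epsilon$ from $G\sma G$ to $G$, and the map $\lambda\sma\id\colon F_1S^1\sma G\to G$, are homotopy equivalences.
\end{lem}

\begin{proof}
Each of them is induced by a linear isometric embedding $U\to U'$ between spaces of countably infinite dimension. The space of such embeddings is contractible \cite[II.1.5]{LMS}, so this embedding is joined to an isometric isomorphism by a path $\phi_t$. By compactness, for each finite-dimensional $V\subseteq U$ the subspaces $\phi_t(V)$ all lie in one finite-dimensional $W\subseteq U'$. The resulting maps $I_+\sma F_WS^W\to F_VS^V$ assemble to a homotopy $I_+\sma G_{U'}\to G_U$ from our map to an isomorphism.
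\end{proof}

Call an object of $\M(B)$ \textbf{colocal} if it is homotopy equivalent to one of the form $G\sma X$.

\begin{lem}\label{lem:colocal}\hfill
\begin{enumerate}
\item If $Z$ is colocal, then $\epsilon_*\colon\Map(Z,G\sma Y)\to\Map(Z,Y)$ is a homotopy equivalence for all $Y$.
\item Suspension is a self-equivalence of the category of colocal objects and homotopy classes of maps. Its inverse is $F_1S^0\sma-$.
\end{enumerate}
\end{lem}

\begin{proof}
Colocal objects are closed under tensors, so for (1) it suffices to prove bijectivity on $\pi_0$. Write $\Gamma=G\sma-$ and work with homotopy classes. By Lemma \ref{lem:idem}, the maps $\epsilon_Z$ and $\Gamma\epsilon_Y$ are invertible. Any $u\colon Z\to Y$ equals $\epsilon_Y\circ\Gamma u\circ\epsilon_Z^{-1}$, which gives surjectivity. For $v\colon Z\to\Gamma Y$, the composite $\epsilon_Yv$ determines $\Gamma v$, since $\Gamma\epsilon_Y$ is invertible. It therefore determines $v=\epsilon_{\Gamma Y}\circ\Gamma v\circ\epsilon_Z^{-1}$, which gives injectivity.

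For (2), both composites of the two functors are $F_1S^1\sma-$. The map $\lambda$ is a natural transformation from this functor to the identity. It is a homotopy equivalence on colocal objects by Lemma \ref{lem:idem}.
\end{proof}

\section{Sectionwise equivalences}\label{sec:sect}

One should think of $\Map(G_k[K],X)$ as the $k$th space of the spectrum of sections of $X$ over $K$. In this section we build a model structure whose equivalences are detected by these spaces. It does not yet know that parametrized spectra should be locally constant along the base.

\subsection{Cofiber sequences}

\begin{df}
A map $u$ in $\M(B)$ is a \textbf{sectionwise equivalence}, respectively a \textbf{sectionwise fibration}, if $\Map(G_k[K],u)$ is a weak equivalence, respectively a Kan fibration, for all $k\geq0$ and all $K\to B$. A \textbf{cofibration} is a map with the left lifting property against the maps that are both.
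\end{df}

Call the objects $\Sigma^jG_k[K]$ \textbf{test objects}. They are colocal, and by \eqref{eq:G} each one is the suspension of another. In particular $\Map(G_k[K],X)$ is a loop space, naturally in $X$. So $u$ is a sectionwise equivalence if and only if $[Z,u]$ is an isomorphism for every test object $Z$. By Lemma \ref{lem:colocal}, we also have $[Z,\Sigma X]\cong[Z',X]$ when $Z=\Sigma Z'$ for a test object $Z'$.

The next lemma has no cofibrancy hypothesis. It is the source of left properness.

\begin{lem}\label{lem:LES}
For every map $u\colon X\to Y$ and every test object $Z$, the sequence
\[ [Z,X]\to[Z,Y]\to[Z,Cu]\to[Z,\Sigma X]\to[Z,\Sigma Y]\to\cdots \]
is exact.
\end{lem}

\begin{proof}
Each consecutive pair of maps in the Puppe sequence is a cofiber sequence, up to homotopy equivalence and sign. So it suffices to check exactness at $[Z,Y]$. Since $G\sma-$ commutes with cones, Lemma \ref{lem:colocal}(1) allows us to assume that $X$ and $Y$ are colocal.

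Suppose that $g\colon Z\to Y$ becomes null in $Cu$. A nullhomotopy gives a map from the Puppe sequence of $Z\to CZ$ to that of $Y\to Cu$. This produces $h\colon\Sigma Z\to\Sigma X$ with $\Sigma u\circ h\simeq\pm\Sigma g$. By Lemma \ref{lem:colocal}(2) we can desuspend, so $g$ lifts to $X$ up to homotopy.
\end{proof}

\subsection{The sectionwise model structure}

A map is a sectionwise acyclic fibration, respectively a sectionwise fibration, exactly when it has the right lifting property against the class
\begin{align*}
I_B&=\{\,G_k[K\times\partial\Delta^n]\to G_k[K\times\Delta^n]\ :\ k,n\geq0,\ K\to B\,\},\quad\text{respectively}\\
J_B&=\{\,G_k[K\times\Lambda^n_i]\to G_k[K\times\Delta^n]\ :\ k\geq0,\ n\geq1,\ 0\leq i\leq n,\ K\to B\,\}.
\end{align*}
The maps to $B$ factor through $K$, so these cells are attached in the direction of the fibers. We allow all $K$, so that the two classes are closed under pullback. As a result they are not sets.

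\begin{lem}\label{lem:wfs}
The sectionwise acyclic fibrations and the sectionwise fibrations are each the right class of a functorial weak factorization system on $\M(B)$.
\end{lem}

\begin{proof}
We use Garner's theorem \cite[Thm 4.4]{Gar}. Suppose $\mathcal C$ is locally presentable, and we are given a functor from a small category $\mathcal I$ to the arrow category of $\mathcal C$. Then there is a functorial weak factorization system whose right class consists of the retracts of those maps that admit a choice of lifts against the arrows of $\mathcal I$, compatible with the morphisms of $\mathcal I$.

Let $U_k\colon\M(B)\to\sSet/B$ be the right adjoint of $G_k[-]$. Fix $k$, a boundary or horn inclusion $T\to T'$, and a map $u\colon X\to Y$. Using cotensors in $\sSet/B$, form
\[ d\colon(U_kX)^{T'}\longrightarrow(U_kX)^T\times_{(U_kY)^T}(U_kY)^{T'}. \]
A lifting problem of $G_k[K\times T]\to G_k[K\times T']$ against $u$ is a map over $B$ from $K$ to the target of $d$. A solution is a lift of that map along $d$. So all of these problems are solvable, for all $K$, if and only if $d$ has a section. On the other hand, a section of $d$ is precisely a choice of solutions for the simplices $K=\Delta^m\to B$ that is compatible with the morphisms in the simplex category $\Delta/B$.

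We may therefore apply Garner's theorem with $\mathcal I$ a disjoint union of copies of $\Delta/B$, one for each $k$ and each $T\to T'$. The two classes in the statement are already closed under retracts.
\end{proof}

\begin{thm}\label{thm:sect}
The sectionwise equivalences, sectionwise fibrations and cofibrations form a proper simplicial model structure on $\M(B)$. Every object is fibrant.
\end{thm}

\begin{proof}
All objects are fibrant, because all mapping spaces are Kan complexes. The functors $\Map(G_k[K],-)$ preserve limits and cotensors. So the cotensor form of the simplicial axiom follows from the same axiom for $\sSet$. In particular $X^{\Delta^1}\to X\times X$ is a sectionwise fibration.

Suppose $j\colon X_0\to X$ has the left lifting property against sectionwise fibrations. It is then a cofibration. Lifting against $X_0\to0$ gives a retraction $\rho$. Lifting against $X^{\Delta^1}\to X\times X$ gives a homotopy $j\rho\simeq\id$. So $j$ is a sectionwise equivalence. Conversely, every acyclic cofibration has this lifting property, by Lemma \ref{lem:wfs} and the retract argument. The remaining axioms are clear. Right properness holds because all objects are fibrant.

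A cofibration $i\colon X_0\to X$ lifts against the acyclic fibrations $Y^{\Delta^1}\to Y$, so it has the homotopy extension property. Hence $Ci\to X/X_0$ is a homotopy equivalence. Let $i'\colon X_0'\to X'$ be the pushout of $i$ along a sectionwise equivalence. Since $X/X_0\cong X'/X_0'$, Lemma \ref{lem:LES} and the five lemma show that $X\to X'$ is a sectionwise equivalence. This proves left properness.
\end{proof}

\begin{prop}\label{prop:sectQ}
In the sectionwise model structures:
\begin{enumerate}
\item $f_!$ and $f^*$ are left Quillen for every $f$, and $\barsmash$ is a left Quillen bifunctor;
\item $G\sma X\to X$ is a weak equivalence for every $X$;
\item cofibrant objects are colocal, and the model structures are stable.
\end{enumerate}
\end{prop}

\begin{proof}
The fibrations and acyclic fibrations are detected by $J_B$ and $I_B$. By adjunction, it is enough to check Quillen conditions on these classes. By \eqref{eq:rules}, both $f_!$ and $f^*$ preserve them. By \eqref{eq:rules} and \eqref{eq:G}, a pushout-product of two generators is the tensor of a cofibrant object $G_{j+k}[K\times L]$ with a pushout-product of boundary or horn inclusions. So (1) follows from the simplicial axiom.

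Part (2) is Lemma \ref{lem:colocal}(1). The functors $G\sma-$ and $F_1S^0\sma-$ preserve $I_B$ up to isomorphism, so they preserve cofibrant objects. If $X$ is cofibrant, then $G\sma X\to X$ is a weak equivalence of bifibrant objects, and hence a homotopy equivalence. Stability now follows from Lemma \ref{lem:colocal}(2).
\end{proof}

We fix a functorial cofibrant replacement $QX\to X$ that is an acyclic fibration.

\section{Stable equivalences}\label{sec:stable}

From now on the base simplicial sets are Kan complexes. We show that $P$ is idempotent up to homotopy, and localize at it. The localization has the same cofibrations, so the work is in identifying its bifibrant objects.

\subsection{Local objects}

Let $P=\Phi_{B^{\Delta^1}}=(p_1)_!(p_0)^*$, and let $\eta\colon X\to PX$ be induced by the constant paths $B\to B^{\Delta^1}$. The functor $B\mapsto B^{\Delta^1}$ preserves products, and $\barsmash$ preserves cartesian and cocartesian arrows. So $P$ is strong symmetric monoidal and $\eta$ is a monoidal transformation. Over a point, $P$ is the identity. By Proposition \ref{prop:sectQ}, $P$ is left Quillen for the sectionwise model structure. We write $P^\dagger$ for its right adjoint.

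\begin{df}
An object $X$ is \textbf{local} if $\eta\colon X\to PX$ is a homotopy equivalence. It is \textbf{null} if $PX$ is contractible.
\end{df}

\begin{lem}\label{lem:key}
Let $E\to A\times B$ be a Kan fibration. For every $X\in\M(A)$, the maps
\[ \eta\colon\Phi_EX\to P\Phi_EX\qquad\text{and}\qquad\Phi_E\eta\colon\Phi_EX\to\Phi_EPX \]
are homotopy equivalences. So $\Phi_EX$ is always local, and it is contractible if $X$ is null.
\end{lem}

\begin{proof}
By \eqref{eq:spans}, the first map is induced by the map $E\to E\times_BB^{\Delta^1}$ over $A\times B$. This is a section of a pullback of the acyclic fibration $p_0$, so it is a weak equivalence. The projection from its target factors as
\[ E\times_BB^{\Delta^1}\to E\times B\to A\times B. \]
The first factor is a pullback of $(p_0,p_1)$, and the second is a fibration because $E\to A$ is one. So Lemma \ref{lem:span} applies. The argument for the second map is symmetric.
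\end{proof}

\begin{prop}\label{prop:local}
Let $f\colon A\to B$ be a map of Kan complexes.
\begin{enumerate}
\item The maps $\eta_{PX}$ and $P\eta_X$ are homotopy equivalences for all $X$.
\item Local objects are preserved by $\barsmash$ and $f^*$, and by $f_!$ if $f$ is a Kan fibration.
\item Null objects are preserved by $-\barsmash Y$ for any $Y$, by $f_!$, and by $f^*P$. They are preserved by $f^*$ if $f$ is a Kan fibration.
\end{enumerate}
\end{prop}

\begin{proof}
The claims about $\barsmash$ hold because $P$ and $\eta$ are monoidal. For the others, we apply Lemma \ref{lem:key} to the following spans.
\[
\begin{array}{l|l|l}
\Phi_E & E & \text{Kan fibration}\\ \hline
P & B^{\Delta^1}\to B\times B & \text{always}\\
f^*P & B^{\Delta^1}\times_BA\to B\times A & \text{always}\\
Pf_! & A\times_BB^{\Delta^1}\to A\times B & \text{always}\\
f_!P & A^{\Delta^1}\to A\times B & \text{if $f$ is one}\\
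Pf^* & A^{\Delta^1}\to B\times A & \text{if $f$ is one}
\end{array}
\]
The first row gives (1). If $X$ is local, then $f^*X\simeq f^*PX$ and $f_!X\simeq f_!PX$, so the second and fourth rows give (2). If $X$ is null, then $f^*PX$ is contractible, and the third and fifth rows give the rest of (3).
\end{proof}

\subsection{The stable model structure}

\begin{df}
A map $u$ in $\M(B)$ is a \textbf{stable equivalence} if $PQu$ is a homotopy equivalence.
\end{df}

\begin{thm}\label{thm:stable}
The cofibrations and stable equivalences define a proper, stable, simplicial model structure on $\M(B)$. An object $X$ is fibrant if and only if $QX$ is local. In particular, the bifibrant objects are the cofibrant local objects. A cofibration is acyclic if and only if its quotient is null.
\end{thm}

\begin{proof}
We use the Bousfield--Friedlander theorem in the following form \cite[Thm 9.3]{Bou}; see also \cite{Sta}. Let $R$ be an endofunctor of a proper model category, with a natural map $\alpha\colon\id\to R$. Call $u$ an $R$-equivalence if $Ru$ is a weak equivalence. Assume that $R$ preserves weak equivalences, that $\alpha_{RX}$ and $R\alpha_X$ are weak equivalences, and that $R$-equivalences are preserved by pullback along fibrations. Then there is a proper model structure with the same cofibrations, whose weak equivalences are the $R$-equivalences. Its fibrant objects are the previously fibrant $X$ for which $\alpha_X$ is a weak equivalence.

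We apply this to the sectionwise model structure. Let $RX$ be the double mapping cylinder of $X\leftarrow QX\to PQX$, and let $\alpha$ be the inclusion of $X$. By left properness, $PQX\to RX$ is a sectionwise equivalence. So $R$ preserves sectionwise equivalences, and the $R$-equivalences are the stable equivalences. On the sectionwise homotopy category, $(R,\alpha)$ is isomorphic to the left derived functor $\mathbb LP$ with the transformation induced by $\eta$. The condition on $\alpha_{RX}$ and $R\alpha_X$ is then Proposition \ref{prop:local}(1).

The sectionwise homotopy category is triangulated and $\mathbb LP$ is exact. So a map is a stable equivalence if and only if $\mathbb LP$ kills its cofiber. Pullback along a fibration does not change the cofiber in this category, which verifies the last hypothesis. The cofiber of a cofibration is its quotient, which is cofibrant, so we also get the description of the acyclic cofibrations.

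For the simplicial axiom, the only case not covered by Theorem \ref{thm:sect} is the pushout-product of an inclusion $T\to T'$ with a stably acyclic cofibration $X_0\to X$. Its quotient is $(T'/T)\sma(X/X_0)$, which is null. Finally, the new homotopy category is that of the cofibrant local objects. These are closed under $\Sigma$ and $F_1S^0\sma-$, so the model structure is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(5)]
If $X$ is cofibrant, then so is $PX$. By Proposition \ref{prop:local}(1), $PX$ is local and $\eta_X$ is a stable equivalence. This proves (1).

By Proposition \ref{prop:sectQ}, the functors $f_!$, $f^*$ and $f^*P$ preserve cofibrations, and so do pushout-products. These functors commute with quotients, and the quotient of a pushout-product is the external smash product of the quotients. Therefore every left Quillen assertion follows from Proposition \ref{prop:local}(3). Since $f_!$ is left Quillen, $f^*$ is right Quillen. The assertions about bifibrant objects follow from Proposition \ref{prop:local}(2), and $f_*$ exists by Proposition \ref{prop:SMBF}.
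\end{proof}

\subsection{Fibrant objects and homotopy groups}

For the comparison with orthogonal spectra we need a more concrete test for fibrancy. It rests on the fact that $P$ turns cells in the direction of the base into cells in the direction of the fibers.

\begin{lem}\label{lem:cells}
The functor $K\mapsto PG_k[K]$ is left Quillen from $\sSet/B$ to the sectionwise model structure on $\M(B)$.
\end{lem}

\begin{proof}
Fix a simplex $\Delta^n\to B$, put $E=\Delta^n\times_BB^{\Delta^1}$, and let $(s,t)\colon E\to\Delta^n\times B$ be the evident Kan fibration. The graph $(s,\id)\colon E\to\Delta^n\times E$ is an acyclic cofibration over $\Delta^n\times B$. It therefore has a retraction over $\Delta^n\times B$.

For a subcomplex $T\subseteq\Delta^n$, this exhibits $PG_k[T]\cong G_k[T\times_{\Delta^n}E]$ as a retract of $G_k[T\times E]$, naturally in $T$. So boundary inclusions over $B$ go to retracts of maps in $I_B$, and horn inclusions go to retracts of maps in $J_B$.
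\end{proof}

We write $V_k=U_kP^\dagger\colon\M(B)\to\sSet/B$ for the right adjoint of this functor. By the lemma, $V_kX\to B$ is a Kan fibration for every $X$.

\begin{prop}\label{prop:fibrant}
The following conditions on $X\in\M(B)$ are equivalent.
\begin{enumerate}
\item $X$ is fibrant in the stable model structure.
\item Each functor $\Map(G_k[-],X)$ takes weak equivalences in $\sSet/B$ to weak equivalences.
\item Each map $\eta^*\colon\Map(PG_k[K],X)\to\Map(G_k[K],X)$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cells} and Ken Brown's lemma, $G_k[-]$ takes weak equivalences to stable equivalences of cofibrant objects. So (1) implies (2). The map $\eta$ in (3) is induced by the weak equivalence $K\to K\times_BB^{\Delta^1}$, so (2) implies (3).

Condition (3) says that $P^\dagger X\to X$ is a sectionwise equivalence. Then $[PZ,X]\to[Z,X]$ is a bijection for every cofibrant $Z$. Take $Z=QX$, and lift through $QX\to X$. We find that $QX$ is a retract of $PQX$ up to homotopy. A homotopy retract of a local object is local, so (1) holds.
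\end{proof}

\begin{rmk}\label{rmk:local}
By Proposition \ref{prop:local}(1) and the dual of the proof of Lemma \ref{lem:colocal}(1), every local object satisfies (3). So $PX$ is fibrant for every $X$. The local objects thus form a class of fibrant objects that contains the bifibrant ones and is closed under $\barsmash$, pullbacks, and pushforwards along fibrations, with no cofibrancy hypothesis.
\end{rmk}

For a vertex $b\in B$, we define the \textbf{homotopy groups}
\[ \pi_{n,b}(X)=\ho\M(B)(\Sigma^nG[b],X), \]
where $\ho$ inverts the stable equivalences. Since $G[b]=b_!G$, these groups are $\pi_n(b^*X)$ when $X$ is fibrant, and $\pi_n(b^*PX)$ when $X$ is cofibrant.

\begin{prop}\label{prop:gen}
The functors $\pi_{n,b}$ on $\ho\M(B)$ preserve coproducts and jointly detect isomorphisms.
\end{prop}

\begin{proof}
The functor $b^*P$ preserves coproducts. On $\M(*)$, the functor $\pi_n$ preserves finite coproducts by Lemma \ref{lem:LES}, and it preserves filtered colimits. This proves the first claim.

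Let $X\to Y$ be a map of fibrant objects that induces isomorphisms on all $\pi_{n,b}$. By Proposition \ref{prop:fibrant}, the fiber of $V_kX$ over $b$ is equivalent to the loop space $\Map(G_k[b],X)$, whose homotopy groups are among the $\pi_{n,b}(X)$. So $V_kX\to V_kY$ is a map of Kan fibrations that is an equivalence on each fiber. It is thus a homotopy equivalence over $B$. Mapping $K$ into it and using Proposition \ref{prop:fibrant}(3), we see that $X\to Y$ is a sectionwise equivalence.
\end{proof}

\section{Comparison with orthogonal spectra}\label{sec:comp}

In this section $B$ is a topological space, and $\M(B)=\M(\Sing B)$. We construct $H$, show that it induces an equivalence of homotopy SMBFs, and then deduce the Quillen equivalence.

\subsection{The functor $H$}

For $Z\in\T(\Sing B)$, let $|Z|$ be the tower in $\Osp(B)$ obtained by pushing forward along $|\Sing B|\to B$. This construction preserves finite colimits, and commutes coherently with $f_!$ and $\barsmash$. For $X\in\Osp(B)$, the presheaf
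\[ Z\longmapsto\colim_n\Osp(B)(|Z|_n,X) \]
takes finite colimits to limits. It therefore defines an object $HX\in\M(B)$, namely the colimit of the objects $Z$ over all maps $|Z|\to X$.

Smashing such maps together gives the lax symmetric monoidal structure $HX\barsmash HY\to H(X\barsmash Y)$. By adjunction, $H$ commutes with pullbacks $f^*$, with finite limits, and with cotensors by finite simplicial sets. Over a point, $HX=X$ when $X$ is small.

\begin{lem}\label{lem:H}
If $X$ is level $q$-fibrant, then $HX$ is fibrant and $\pi_{n,b}(HX)\cong\pi_n(X_b)$ naturally in $X$.
\end{lem}

\begin{proof}
Evaluating on finite simplicial sets over $\Sing B$ gives
\begin{equation}\label{eq:UH}
U_kHX\cong\colim_n\Sing\Omega^n_BX_{k+n}.
\end{equation}
This is a filtered colimit of Kan fibrations over $\Sing B$, so it is a Kan fibration. Hence $HX$ satisfies condition (2) of Proposition \ref{prop:fibrant}. The fiber of \eqref{eq:UH} over $b$ is $\Map(G_k,b^*HX)$, which gives the homotopy groups.
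\end{proof}

So $H$ preserves stable equivalences between level $q$-fibrant spectra, and it has a right derived functor $\R H$ that commutes with all $\pi_{n,b}$.

\begin{thm}\label{thm:H}
The functor $\R H\colon\ho\Osp(B)\to\ho\M(B)$ is an equivalence.
\end{thm}

\begin{proof}
The functor $H$ preserves fibrant objects, pullbacks and path objects. So it preserves homotopy fiber sequences, and $\R H$ is exact. It preserves coproducts by (O2) and Proposition \ref{prop:gen}.

Let $Y\to B$ be the fibration of paths starting at $b$, and let $C_b=\Sigma^\infty_{+B}Y$. This convenient spectrum is level equivalent to $b_!\Sph$. So it corepresents $\pi_{0,b}$, with universal class $\iota$ given by the constant path. Consider the maps
\[ G[b]\longrightarrow G[\Sing Y]\longrightarrow HC_b, \]
where the second is induced by $\epsilon$ and the maps $|N|\to Y$ for finite $N\subseteq\Sing Y$. The first is a stable equivalence by Lemma \ref{lem:cells}. The middle term is bifibrant, by Lemma \ref{lem:key} applied to the span $*\leftarrow\Sing Y\to\Sing B$. On $\pi_{*,b'}$, the second map is the isomorphism
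\[ \colim_{N\subseteq\Sing Y_{b'}}\pi_*^s(|N|_+)\longrightarrow\pi_*^s((Y_{b'})_+). \]
So the composite is a stable equivalence, and $HC_b$ corepresents $\pi_{0,b}$ with the same universal class $\iota$.

It follows that $\R H$ is bijective on graded morphisms from $C_b$ to any $X$, since evaluation at $\iota$ identifies both sides with $\pi_{*,b}(X)$. The objects $C_b$, respectively $G[b]$, are compact and detect zero objects. So they generate their categories under triangles and coproducts \cite[Lem 2.2.1]{SS}. The objects $X'$ for which $\R H$ is bijective on graded morphisms out of $X'$ form a localizing subcategory, so $\R H$ is fully faithful. Its essential image is then a localizing subcategory containing every $G[b]$, so it is essentially surjective.
\end{proof}

\subsection{The SMBF $\ho\M$ and the bicategory $\mathcal Ex$}

Theorem \ref{thm:main}(1)--(4) gives the following model for $\ho\M$. The objects are the bifibrant objects over all base spaces, and the set of morphisms from $X$ to $Y$ over $f$ is $[X,f^*Y]$. The product is the strict product $\barsmash$. The unit is $G$, by Proposition \ref{prop:sectQ}(2). The strict cartesian arrows are cartesian, and the arrows $X\to Pf_!X$ are cocartesian. Both kinds are preserved by $\barsmash$, since $P$ is monoidal. So $\ho\M$ is an SMBF.

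\begin{prop}\label{prop:monoidal}
If $X$ and $Y$ are convenient, then $QHX\barsmash QHY\to H(X\barsmash Y)$ is a stable equivalence.
\end{prop}

\begin{proof}
The source is bifibrant, and the target is fibrant by (O3) and Lemma \ref{lem:H}. So we may check the claim on fibers. Pullback commutes with $H$ and $\barsmash$, and preserves convenient spectra, cofibrant objects and acyclic fibrations. We may therefore assume that both base spaces are points. By (O3), we may also replace $X$ and $Y$ by cell spectra. The claim does not depend on which cofibrant replacements of $HX$ and $HY$ we use.

The finite subcomplexes $X_\alpha\subseteq X$ are small. Let $\widetilde X$ be their colimit in $\M(*)$. The map $\widetilde X\to HX$ is a $\pi_*$-isomorphism. Each cell of $X$ is attached to a finite subcomplex, so $G\sma\widetilde X$ is built by attaching the corresponding cells $G_k[\partial\Delta^n]\to G_k[\Delta^n]$. Thus $G\sma\widetilde X$ is a cofibrant replacement of $HX$, and similarly for $Y$. Our map becomes
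\[ G\sma\widetilde X\sma G\sma\widetilde Y\longrightarrow\widetilde X\sma\widetilde Y=\colim_{\alpha,\beta}X_\alpha\sma Y_\beta\longrightarrow H(X\sma Y). \]
The first arrow is a $\pi_*$-isomorphism by Proposition \ref{prop:sectQ}(2). So is the second, because the $X_\alpha\sma Y_\beta$ are cofinal among the finite subcomplexes of $X\sma Y$.
\end{proof}

\begin{cor}\label{cor:SMBF}
The assignment $X\mapsto QHX$ on convenient spectra induces an equivalence of SMBFs $\ho\Osp\to\ho\M$.
\end{cor}

\begin{proof}
Maps out of cofibrant objects lift through acyclic fibrations uniquely up to homotopy, and $f^*$ preserves acyclic fibrations. So $QH$ inherits from $H$ the structure of a lax symmetric monoidal functor to $\ho\M$ over $\Top$. It inverts stable equivalences and preserves cartesian arrows. It is strong monoidal by Proposition \ref{prop:monoidal} and the identity $H\Sph=\Sph$. By Theorem \ref{thm:H} it is an equivalence on each fiber. It is therefore an equivalence over $\Top$, and any such equivalence also preserves cocartesian arrows.
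\end{proof}

The shadowed bicategory $\mathcal Ex$ is the one associated to the SMBF $\ho\Osp$ by \cite{PS}; see \cite[\S6.4]{Mal}.

\begin{cor}\label{cor:Ex}
Up to equivalence, the $1$-cells of $\mathcal Ex$ from $A$ to $B$ are the bifibrant objects of $\M(A\times B)$, and the $2$-cells are homotopy classes of maps. The composition and shadow are the underived functors $r_!\Delta^*(X\barsmash Y)$ and $r_!\Delta^*X$, and the unit at $A$ is $G[\Sing A^I]$.
\end{cor}

\begin{proof}
In both formulas $r$ is a product projection, so each step preserves bifibrant objects and computes the corresponding operation in $\ho\M$. The unit is represented by $G[\Sing A]$ over $A\times A$. By Lemmas \ref{lem:cells} and \ref{lem:key}, $G[\Sing A^I]$ is a bifibrant replacement of this object.
\end{proof}

\subsection{The Quillen equivalence}

Let $\D(B)$ be the category of sequential spectra of retractive simplicial sets over $\Sing B$. We give it the stable model structure of \cite{Hov,BM}. This is the left Bousfield localization of the projective level structure whose fibrant objects are the level fibrant $\Omega$-spectra.

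The functor $\Sing\colon\Osp(B)\to\D(B)$ is a right Quillen equivalence. Indeed, by (O2) we may replace $\Osp(B)$ by sequential spectra of retractive topological spaces. Then $\Sing$ is a right Quillen equivalence for the level structures, because it is one on retractive spaces. It preserves and reflects $\Omega$-spectra among level fibrant spectra, so it remains a Quillen equivalence after localizing.

The zero maps make $U_kX$ and $V_kX$ into retractive simplicial sets. By \eqref{eq:G} we have $U_kX\cong\Omega_BU_{k+1}X$, and likewise for $V_k$. We obtain functors $U,V\colon\M(B)\to\D(B)$, and a map $V\to U$ induced by $\eta$.

\begin{thm}\label{thm:Quillen}
The functor $V\colon\M(B)\to\D(B)$ is a right Quillen equivalence.
\end{thm}

\begin{proof}
The functor $V$ is accessible and preserves limits, so it has a left adjoint. By Lemma \ref{lem:cells}, it takes sectionwise fibrations to level fibrations and acyclic fibrations to level acyclic fibrations. All of its values are level fibrant $\Omega$-spectra, and a level fibration between such spectra is a stable fibration. So $V$ preserves acyclic fibrations and fibrations between fibrant objects. This implies that it is right Quillen \cite[Cor A.2]{Dug}.

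For fibrant $X\in\Osp(B)$ we have natural maps
\[ VHX\longrightarrow UHX\longleftarrow\Sing X, \]
the second being the inclusion of the initial term of \eqref{eq:UH}. The first is levelwise a map of Kan fibrations, and it is an equivalence on fibers by Proposition \ref{prop:fibrant}(3). The second is a level equivalence because $X$ is an $\Omega$-spectrum. Hence $\R V\circ\R H\cong\R\Sing$, and $\R V$ is an equivalence by Theorem \ref{thm:H}.
\end{proof}

Together with Corollary \ref{cor:SMBF}, this completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:bounded}
Fix an infinite cardinal $\kappa$, and consider only base spaces with at most $\kappa$ singular simplices. Then Theorem \ref{thm:main} holds with combinatorial model structures on the categories $\M(B)$.
\end{prop}

\begin{proof}
In the definitions of Section \ref{sec:sect}, and in Proposition \ref{prop:fibrant}, allow only those $K$ with at most $\kappa$ simplices. This class is closed under finite limits and $(-)^{\Delta^1}$. It contains the simplicial set $E$ of Lemma \ref{lem:cells} and the simplicial sets $\Sing Y$ of Theorem \ref{thm:H}. The classes $I_B$ and $J_B$ are now sets up to isomorphism, so the ordinary small object argument replaces Lemma \ref{lem:wfs}. The other proofs are unchanged.

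The sectionwise model structure is then combinatorial and left proper. So its left Bousfield localization at the set of maps $G_k[K]\to PG_k[K]$ exists and is combinatorial \cite[Thm 4.7]{Bwk}. By Proposition \ref{prop:fibrant}, this localization has the same cofibrations and fibrant objects as the stable model structure, so the two agree.
\end{proof}

If $\kappa$ is the cardinality of the continuum, this already covers all second-countable manifolds, all countable CW complexes, and their path spaces.

\section{Obstructions}\label{sec:nogo}

We finish by proving Theorem \ref{thm:nogo}, and by explaining why two restrictions in Theorem \ref{thm:main} cannot be removed.

\subsection{Model structures on orthogonal spectra}

Fix a model structure on $\Osp(*)$ whose weak equivalences are the stable equivalences. Its homotopy category is the stable homotopy category. We use only that each morphism in this category, from a cofibrant object to a fibrant one, is represented by an actual map. In particular we do not assume that the model structure is topological.

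\begin{proof}[Proof of Theorem \ref{thm:nogo}]
(1) Choose a cofibrant $X\simeq\Sph$, with generator $\iota\in\pi_0X$, and a fibrant $Y\simeq H\Q$. Let $D$ be an infinite discrete space whose cardinality exceeds that of the set of maps $X\to Y$. Let $A=D\cup\{\infty\}$ be its one-point compactification. Suppose that $r_!r^*X=A_+\sma X$ is cofibrant.

Each $a\in A$ gives a class $\iota_a\in\pi_0(A_+\sma X)$, and these classes are linearly independent over $\Q$. To see this, map $A_+\to S^0$ by the characteristic function of an isolated point $d\in D$, or by the characteristic function of all of $A$. Since $Y$ represents the functor $\mathrm{Hom}(\pi_0(-),\Q)$, there is a map $g\colon A_+\sma X\to Y$ with
\[ g_*\iota_\infty\neq0,\qquad g_*\iota_d=0\ \text{ for all }d\in D. \]

Regard $g$ as a continuous map $a\mapsto g_a$ from $A$ to the space of maps $X\to Y$. By the choice of $D$, it takes a constant value $h$ on some infinite subset $D'\subseteq D$. Collapsing $D'$ to a point in $D'\cup\{\infty\}$ gives the Sierpi\'nski space, with $\infty$ as its closed point. So the path that equals $h$ on $[0,1)$ and $g_\infty$ at $1$ is continuous. Then $h$ and $g_\infty$ are homotopic, although they differ on $\pi_0$. This is a contradiction.

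(2) Suppose that all cofibrant spectra are fibrant. Choose a cofibrant $X\simeq\Sph$, and represent a generator of $\pi_0X$ by a map $S^m\to X_m$. A cofibrant replacement of $F_{m+1}S^{m+1}$ is fibrant, so it receives a stable equivalence from $X$. We get a stable equivalence $X\to F_{m+1}S^{m+1}$. This is impossible, because the target is a point at level $m$.

(3) Every acyclic $q$-cofibration is an acyclic cofibration, so every fibrant spectrum is an $\Omega$-spectrum. Choose bifibrant $X\simeq\Sigma^{-1}\Sph$ and $Y\simeq\Sigma\Sph$. Comparing with $q$-cofibrant replacements gives $X\sma Y\simeq\Sph$. The space $Y_0$ is path-connected, and therefore so is $(X\sma Y)_0=X_0\sma Y_0$. Since $\pi_0\Sph\neq0$, the spectrum $X\sma Y$ is not an $\Omega$-spectrum, so it is not fibrant.
\end{proof}

\subsection{The unit and the pushforward}

\begin{rmk}
The unit $\Sph$ of $\M$ is not cofibrant, although the unit axiom holds by Proposition \ref{prop:sectQ}(2). This is forced by Theorem \ref{thm:main}(1). Since $P$ is the identity over a point, a cofibrant unit would be bifibrant. Its endomorphisms would then be a strictly commutative simplicial monoid equivalent to $\Omega^\infty\Sigma^\infty S^0$. As in Lewis's argument \cite{Lew}, this would make the components of that space products of Eilenberg--Mac Lane spaces, which they are not.
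\end{rmk}

\begin{rmk}
Some hypothesis on $f$ is needed for $f_!$ to preserve bifibrant objects. Let $f$ be the inclusion of $0$ in $I$. By the Beck--Chevalley condition, $f_!G$ has trivial fiber over $1$, whereas its derived fiber over $1$ is the sphere spectrum. So $f_!G$ is not fibrant.
\end{rmk}

\begin{thebibliography}{EKMM97}

\bibitem[Bar19]{Bar} J.~A. Barmak, \emph{Spaces which invert weak homotopy equivalences}, Proc. Edinb. Math. Soc. \textbf{62} (2019); arXiv:1709.08734.

\bibitem[BR13]{BR} T.~Barthel and E.~Riehl, \emph{On the construction of functorial factorizations for model categories}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[Bwk10]{Bwk} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem[Bou01]{Bou} A.~K. Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. \textbf{353} (2001).

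\bibitem[BF78]{BF} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978.

\bibitem[BM21]{BM} V.~Braunack-Mayer, \emph{Combinatorial parametrised spectra}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1907.08496.

\bibitem[Dug01]{Dug} D.~Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[EKMM97]{EKMM} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[Gar09]{Gar} R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures \textbf{17} (2009); arXiv:0712.0724.

\bibitem[HSS20]{HSS} F.~Hebestreit, S.~Sagave, and C.~Schlichtkrull, \emph{Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces}, Forum Math. Sigma \textbf{8} (2020); arXiv:1904.01824.

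\bibitem[Hov01]{Hov} M.~Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra \textbf{165} (2001).

\bibitem[Lew91]{Lew} L.~G. Lewis, Jr., \emph{Is there a convenient category of spectra?}, J. Pure Appl. Algebra \textbf{73} (1991).

\bibitem[LMS86]{LMS} L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Mal23]{Mal} C.~Malkiewich, \emph{A convenient category of parametrized spectra}, arXiv:2305.15327.

\bibitem[MS06]{MS} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[PS12]{PS} K.~Ponto and M.~Shulman, \emph{Duality and traces for indexed monoidal categories}, Theory Appl. Categ. \textbf{26} (2012).

\bibitem[SS03]{SS} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003).

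\bibitem[Shu08]{Shu} M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. \textbf{20} (2008).

\bibitem[Sta08]{Sta} A.~E. Stanculescu, \emph{Note on a theorem of Bousfield and Friedlander}, Topology Appl. \textbf{155} (2008); corrected version, arXiv:0806.4547.

\end{thebibliography}

\end{document}
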